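\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of quantitative uniqueness for Schr\"odinger
operators with $\Cc^1$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bakri and Casteras found the optimal bound for the vanishing order of
solutions to $\Delta u+V\cdot\nabla u+Wu=0$ on a closed manifold, in terms
of the $\Cc^1$ norms of $V$ and $W$. We deduce it from one Rellich identity,
integrated once in one chart. Neither a three balls inequality nor a chain
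of balls is needed.
\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a closed connected smooth Riemannian manifold of
dimension $n$. Given a vector field $V$ and a function $W$ of class $\Cc^1$,
we consider a non-zero solution $u\in H^1(M)$ of
\begin{equation}\label{E}
\Delta u+V\cdot\nabla u+Wu=0 .
\end{equation}
Its vanishing order at $x_0$ is the infimum of the numbers $d>0$ for which
\[
\limsup_{\rho\to0}\ \rho^{-n-2d}\int_{B_\rho(x_0)}|u|^2\,dv_g>0 .
\]
We give a new proof of the following result of Bakri and Casteras \cite{BC}.

\begin{thm}\label{van}
There is a constant $C$, depending only on $(M,g)$, such that at each point
of $M$ the solution $u$ vanishes to order less than
\[
C\bigl(1+\|W\|_{\Cc^1}^{1/2}+\|V\|_{\Cc^1}\bigr).
\]
\end{thm}

Neither exponent can be lowered \cite[Section 4]{BC}. The case of
eigenfunctions is due to Donnelly and Fefferman \cite{DF}. For $V=0$, after
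work of Kukavica \cite{K}, the bound was proved by Bakri \cite{B} with a
Carleman estimate. Zhu \cite{Z} obtained its Euclidean version with a
weighted form of the frequency function of Garofalo and Lin \cite{GL}; see
\cite{BG} for variable coefficients. Davey \cite{D} extended this method to
bounded drifts, for which the bound is quadratic in $\|V\|_\infty$.

The proof in \cite{BC} has two parts. The first is a Carleman estimate in
geodesic polar coordinates, whose cross term alone consists of sixteen
integrals. The second leads from this estimate to a three balls inequality,
iterates it along a chain of balls, and uses the Carleman estimate again to
reach a doubling inequality.

We replace the first part by a pointwise inequality. With a suitably
normalized multiplier, Rellich's identity \cite{R} controls the solution and
its gradient at the same time. Moreover the potentials change the two vector
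fields occurring in this identity only by terms that are small in a
submultiplicative norm, so their contributions never have to be expanded. We
remove the second part by working in a chart large enough to contain both
$x_0$ and a fixed fraction of the $L^2$ mass of $u$. The only fact from
elliptic theory used without proof is that $u\in H^2$
\cite[Theorem 8.8]{GT}.

Several ingredients are borrowed. As in \cite{BC}, we use the variable
$\ln r$, put the whole drift in the multiplier, and divide by a power of the
derivative of the weight. The weight is of the type used by Escauriaza and
Vessella \cite{EV} and by Bourgain and Kenig \cite{BK}. Naki\'c, Rose and
Tautenhahn \cite{NRT} showed that it works on balls of any radius; their
estimate requires a parameter of size $\|V\|_\infty^2+\|W\|_\infty^{2/3}$,
and we do not use it. Trading a chain of balls for one global weight is a
familiar idea in control theory \cite{FI}.

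Section 2 contains the pointwise inequality. Theorem \ref{van} is proved in
Sections 3.1 and 3.2. Section 3.3, which is not needed for the theorem,
recovers the doubling inequality of \cite{BC}. We take $u$, $V$, $W$ real,
and treat complex values in the appendix.

\subsection{Notations.}
\begin{itemize}
\item $\lambda=1+\|W\|_{\Cc^1}^{1/2}+\|V\|_{\Cc^1}$.
\item A chart $x$ centered at $x_0$ is \emph{$A$-admissible} if its range
contains the closed unit ball, if $g_{ij}(0)=L^2\delta_{ij}$ for some $L>0$,
and if on that ball
\[
A^{-1}(\delta_{ij})\le(g_{ij})\le A(\delta_{ij}),\qquad
\|g_{ij}\|_{\Cc^2}\le A .
\]
\item In such a chart $r=|x|=e^t$ and $x=r\theta$. Note that $r$ is not the
geodesic distance. We identify $\{0<r<1\}$ with the cylinder
$Z=(-\infty,0)\times\mathbb S^{n-1}$ and give it the metric
$\tilde g=r^{-2}g$.
\item From now on $\nabla$, $\dv$, $\Delta$, scalar products, lengths and
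integrals refer to $\tilde g$, unless $g$ is displayed. We put $T=\nabla t$,
so that $\nabla r=rT$. The balls $B_\rho(x_0)$ remain those of $g$.
\item For a function or a vector field $F$ on $Z$,
\[
[F]=\sup_Z\bigl(|F|+r^{-1}|\nabla F|\bigr).
\]
Leibniz's rule gives $[FG]\le[F][G]$, for scalar products as well.
\item The positive constants $c,C,C_1$ depend only on $n$ and $A$, while
$C_K$ may also depend on the parameter $K$ introduced below.
\end{itemize}

\section{A pointwise Carleman estimate}

Fix an $A$-admissible chart. For $K\ge1$ we define a function $a$ and a
weight $\phi=\phi(t)$ by
\begin{equation}\label{weight}
a=e^{-Kr},\qquad \phi'=-a,\qquad \phi(-3)=0 .
\end{equation}
On $Z$ we have $e^{-K}\le a\le1$ and $\nabla a=-KraT$.

\begin{thm}\label{carl}
There exist $K,C_1,c,C$, depending only on $n$ and $A$, with the following
property. If $u$ solves \eqref{E}, $\tau\ge C_1\lambda$ and
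$v=e^{\tau\phi}u$, then there is a vector field
$J\in W^{1,1}_{\mathrm{loc}}(Z)$ such that, almost everywhere,
\begin{equation}\label{S}
\dv J\ge c\,r\bigl(|\nabla v|^2+\tau^2|v|^2\bigr),\qquad
|J|\le C\bigl(|\nabla v|^2+\tau^2|v|^2\bigr).
\end{equation}
\end{thm}

\begin{proof}
\textbf{The equation on the cylinder.}
Since $r^2\Delta_g=\Delta+(n-2)T\cdot\nabla$, equation \eqref{E} becomes
\begin{equation}\label{cyl}
\Delta u+\tV\cdot\nabla u+\tW u=0,\qquad
\tV=(n-2)T+r^2V,\quad \tW=r^2W .
\end{equation}
We claim that
\begin{equation}\label{bounds}
|T|\ge c,\qquad [r]+[T]+[\dv T]\le C,\qquad
[\tV]\le C\lambda,\qquad [\tW]\le C\lambda^2 .
\end{equation}
Indeed, $\tilde g$ is uniformly equivalent to the product metric
$g_0=L^2(dt^2+d\theta^2)$, and
\[
\tilde g-g_0=\bigl(g_{ij}(e^t\theta)-g_{ij}(0)\bigr)
\frac{dx^i}{r}\,\frac{dx^j}{r}.
\]
The forms $dx^i/r=\theta^i dt+d\theta^i$ do not depend on $t$. Hence
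$\tilde g-g_0$ and its first two $g_0$-covariant derivatives are $O(r)$. As
$dt$ is parallel for $g_0$, we get $c\le|T|\le C$ and
$|\nabla T|+|\nabla^2T|\le Cr$. Similarly
$r^2V=rV^i(e^t\theta)\,r\partial_{x^i}$, where the fields $r\partial_{x^i}$
do not depend on $t$, so $[r^2V]\le C\|V\|_{\Cc^1}$. Finally
$[r^2W]\le C\|W\|_{\Cc^1}$ by the chain rule. This proves \eqref{bounds}.

\medskip\noindent\textbf{The multiplier.}
Substituting $u=e^{-\tau\phi}v$ in \eqref{cyl} gives
\begin{equation}\label{conj}
\Delta v+2\tau a^2\,Y\cdot\nabla v+qv=0,
\end{equation}
where
\begin{equation}\label{Yq}
Y=a^{-1}T+\frac{\tV}{2\tau a^2},\qquad
q=\tau^2a^2|T|^2+\tau\bigl(\dv(aT)+a\tV\cdot T\bigr)+\tW .
\end{equation}
Define $E_1$ and $E_2$ by
\begin{equation}\label{main}
Y=a^{-1}T+E_1,\qquad \tau^{-2}qY=a|T|^2T+E_2 .
\end{equation}
We have $[a]+[a^{-1}]\le C_K$ and $\dv(aT)=a(\dv T-Kr|T|^2)$. Since
$[\,\cdot\,]$ is submultiplicative, \eqref{bounds} shows that
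$[E_1]+[E_2]\le C_K\lambda/\tau$ for $\tau\ge\lambda$. Therefore, once
$\tau/\lambda$ exceeds a constant depending on $n$, $A$ and $K$,
\begin{equation}\label{small}
[E_1]+[E_2]\le e^{-K}.
\end{equation}
Nothing else about $V$ and $W$ is used in this proof.

\medskip\noindent\textbf{Rellich's identity.}
Set
\begin{equation}\label{J}
J=\bigl(|\nabla v|^2-qv^2\bigr)Y-2(Y\cdot\nabla v)\nabla v .
\end{equation}
As $Y,q$ are $\Cc^1$ and $v\in H^2_{\mathrm{loc}}$, this field is in
$W^{1,1}_{\mathrm{loc}}$. In its divergence the two terms
$\pm2\nabla^2v(Y,\nabla v)$ cancel, leaving
\begin{equation}\label{rellich}
\begin{split}
\dv J&=\Q(v)-2(Y\cdot\nabla v)(\Delta v+qv),\\
\Q(v)&:=|\nabla v|^2\dv Y-v^2\dv(qY)-2(\nabla_{\nabla v}Y)\cdot\nabla v .
\end{split}
\end{equation}
The point of \eqref{main} is that $a^{-1}$ increases with $t$ while $a$
decreases, which makes the first two terms of $\Q(v)$ positive. Precisely,
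\eqref{small} gives $|\nabla E_i|\le ra\le ra^{-1}$, so differentiating
\eqref{main} we find
\begin{align*}
\dv Y&\ge ra^{-1}\bigl(K|T|^2-C\bigr),\\
-\dv(qY)&\ge\tau^2ra\bigl(K|T|^4-C\bigr),\\
(\nabla_{\nabla v}Y)\cdot\nabla v
&\le ra^{-1}\bigl(K(T\cdot\nabla v)^2+C|\nabla v|^2\bigr),
\end{align*}
with $C$ independent of $K$. Next, $T=aY-aE_1$ and $2Ke^{-2K}\le1$, whence
\[
K(T\cdot\nabla v)^2\le2Ka^2(Y\cdot\nabla v)^2+|\nabla v|^2 .
\]
Since $|T|\ge c$, these four inequalities give
\[
\Q(v)\ge(cK-C)\,r\bigl(a^{-1}|\nabla v|^2+a\tau^2v^2\bigr)
-4Kra(Y\cdot\nabla v)^2 .
\]
We now fix $K$ so that $cK-C\ge1$. Then
\begin{equation}\label{Q}
\Q(v)\ge e^{-K}r\bigl(|\nabla v|^2+\tau^2v^2\bigr)-4Kr(Y\cdot\nabla v)^2 .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
By \eqref{conj} and \eqref{rellich},
$\dv J=\Q(v)+4\tau a^2(Y\cdot\nabla v)^2$. Choose $C_1$ so large that
\eqref{small} holds and $\tau a^2\ge K+1$. We obtain
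\begin{equation}\label{strong}
\dv J\ge e^{-K}r\bigl(|\nabla v|^2+\tau^2v^2\bigr)+(Y\cdot\nabla v)^2 .
\end{equation}
The bound on $|J|$ follows from $|Y|\le C$ and $|qY|\le C\tau^2$.
\end{proof}

\section{Vanishing order}

We normalize $u$ by $\int_M|u|^2dv_g=1$.

\subsection{Choice of the chart}

\begin{lm}\label{chart}
There exists $A$, depending only on $(M,g)$, such that for every $x_0\in M$
and every normalized $u\in L^2(M)$, some $A$-admissible chart centered at
$x_0$ satisfies
\[
\int_{\{r<e^{-3}\}}|u|^2dv_g\ge A^{-1}.
\]
\end{lm}

\begin{proof}
Any two points of $M$ lie in a common open set diffeomorphic to $\R^n$: take
a tubular neighborhood of a slightly prolonged minimizing geodesic between
them. By compactness of $M\times M$, there are finitely many diffeomorphisms
$y_k:U_k\to\R^n$, $1\le k\le N$, such that any two points lie in a common
set $\Omega_k=\{|y_k|<1\}$. Thus the $\Omega_k$ which contain $x_0$ cover
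$M$, and one of them satisfies $\int_{\Omega_k}|u|^2dv_g\ge1/N$.

Let $G$ be the matrix of $g$ at $x_0$ in this chart $y_k$, and put
\[
x=L^{-1}G^{1/2}\bigl(y_k-y_k(x_0)\bigr),
\]
so that $g_{ij}(0)=L^2\delta_{ij}$. The matrices $G^{\pm1}$ are bounded
independently of $k$ and of $x_0\in\Omega_k$. So we can fix $L=L(M,g)$ such
that $\Omega_k\subset\{|x|<e^{-3}\}$. The set $\{|x|\le1\}$ then stays in a
fixed compact subset of $U_k$, which gives uniform bounds on the $g_{ij}$.
\end{proof}

\subsection{Proof of Theorem \ref{van}}

We apply Theorem \ref{carl} in the chart of Lemma \ref{chart}, with
$\tau=C_1\lambda$. All constants now depend only on $(M,g)$. Let
\[
m(s)=\int_{\{r<e^s\}}|u|^2dv_g\quad(s\le0),\qquad
H(s)=e^{2\tau\phi(s)-ns}\,m(s+2)\quad(s\le-2).
\]
Testing \eqref{cyl} against $\eta(t)^2u$, where $\eta$ is a cut-off
function, gives Caccioppoli's inequality
\[
\int_{\{s<t<s+1\}}|\nabla u|^2\le C\lambda^2\int_{\{s-1<t<s+2\}}|u|^2 .
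\]
Since $\phi$ decreases and $dv_g=r^ndv_{\tilde g}$, the second inequality in
\eqref{S} yields
\[
\int_{\{s<t<s+1\}}|J|\le C\tau^2H(s)\qquad(s\le-2).
\]

Let $s\le-4$. Let $\chi(t)$ be the continuous function equal to $1$ on
$[s+1,-2]$, to $0$ outside $[s,-1]$, and affine in between. Because
$\dv J\ge0$,
\begin{equation}\label{flux}
\int_{\{s+1<t<-2\}}\dv J\le\int\chi\dv J=-\int\chi'\,T\cdot J
\le C\tau^2\bigl(H(s)+H(-2)\bigr).
\end{equation}
For $t<-3$ we have $\phi\ge0$, so $\dv J\ge c\tau^2r^n|u|^2$ by \eqref{S}.
The left side of \eqref{flux} is thus at least
$c\tau^2\bigl(m(-3)-m(s+1)\bigr)$. As $m(s+1)\le H(s)$, it follows that
\[
A^{-1}\le m(-3)\le C\bigl(H(s)+H(-2)\bigr).
\]
But $\phi(-2)\le-e^{-K}$ and $m(0)\le1$, so $H(-2)\le Ce^{-c\tau}$. After
enlarging $C_1$ this term is absorbed by $A^{-1}$, and
\begin{equation}\label{low}
H(s)\ge c\qquad\text{for all }s\le-4 .
\end{equation}

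Put $\delta=e^{s+2}$. Then $\phi(s)\le-s-3\le-\ln\delta$, and
$\{r<\delta\}\subset B_{\sqrt A\delta}(x_0)$. Hence \eqref{low} gives
\begin{equation}\label{final}
\int_{B_{\sqrt A\delta}(x_0)}|u|^2dv_g\ge c\,\delta^{\,n+2\tau},
\qquad 0<\delta\le e^{-2}.
\end{equation}
The vanishing order at $x_0$ is therefore at most $\tau=C_1\lambda$. \qed

\subsection{Doubling inequality}

The last term of \eqref{strong} has not been used so far. It gives
\cite[Theorem 3.2]{BC}.

\begin{cor}\label{doubling}
For all $x_0\in M$ and $\rho>0$,
\[
\int_{B_{2\rho}(x_0)}|u|^2dv_g\le e^{C\lambda}\int_{B_\rho(x_0)}|u|^2dv_g .
\]
\end{cor}

\begin{proof}
We have $2\tau a^2Y=(2\tau a+n-2)T+r^2V$, with $|r^2V|\le C\tau r$, and
$|\partial_t-L^2T|\le Cr$. Hence
$|\partial_tv|\le C(|Y\cdot\nabla v|+r|\nabla v|)$, and \eqref{strong} gives
$|\partial_tv|^2\le C\dv J$. Let $s\le-5$. Integrating $\partial_tv$ over
unit intervals, then using \eqref{flux} and \eqref{low}, we get
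\[
\int_{\{s+2<t<s+3\}}|v|^2
\le C\int_{\{s+1<t<s+2\}}|v|^2+C\int_{\{s+1<t<s+3\}}|\partial_tv|^2
\le C\tau^2H(s).
\]
As $|\phi'|\le1$, this implies $m(s+3)\le e^{C\lambda}m(s+2)$. Now
\[
B_{\delta/\sqrt A}(x_0)\subset\{r<\delta\}\subset B_{\sqrt A\delta}(x_0)
\qquad(\delta\le1),
\]
so a bounded number of such steps proves the claim for $\rho\le c$. For
$\rho>c$ it follows from \eqref{final}.
\end{proof}

\section{Appendix.}

We check that Theorem \ref{carl} holds when $u$, $V$ and $W$ are complex
valued. Define $Y$ and $q$ by \eqref{Yq} with the real parts of $\tV$ and
$\tW$, fix $K$ as before, and write $Yv$ for $Y\cdot\nabla v$. Put
\[
S=\im\tV,\qquad b=\frac{\tau a\,S\cdot T+\im\tW}{2\tau a^2},\qquad
w=Yv+ibv,\qquad j=\im(\bar v\nabla v).
\]
Then $[Y]\le C$ and $[S]+[b]\le C\lambda$, and \eqref{conj} is replaced by
\[
\Delta v+qv+iSv=-2\tau a^2w .
\]
Let $J_0$ be the sum of the fields \eqref{J} for $\re v$ and $\im v$, and
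let $\Q(v)=\Q(\re v)+\Q(\im v)$. Set
\[
J_1=-2bj,\qquad J_2=(j\cdot S)Y-(j\cdot Y)S-b|v|^2S,\qquad J=J_0+J_1+J_2 .
\]
Both \eqref{rellich} and \eqref{Q} were obtained without using the equation.
From \eqref{rellich} and Leibniz's rule,
\begin{align*}
\dv J_0&=\Q(v)-2\re\bigl(\overline{Yv}\,(\Delta v+qv)\bigr),\\
\dv J_1&=-2\re\bigl(\overline{ibv}\,(\Delta v+qv)\bigr)-2j\cdot\nabla b,\\
\dv J_2&=-2\re\bigl(\bar w\,iSv\bigr)-|v|^2\dv(bS)\\
&\qquad+j\cdot\bigl(\nabla_YS-\nabla_SY+(\dv Y)S-(\dv S)Y\bigr).
\end{align*}
Adding these identities and using the equation, we find
\[
\dv J\ge\Q(v)+4\tau a^2|w|^2
-Cr\bigl(\lambda|v||\nabla v|+\lambda^2|v|^2\bigr).
\]
Since $S=r^2\im V$ and $\im\tW=r^2\im W$, we have $|b|\le C\lambda r$, and
so $|Yv|^2\le2|w|^2+Cr\lambda^2|v|^2$. If $\tau a^2\ge2K+1$, inequality
\eqref{Q} then gives
\[
\dv J\ge\Bigl(e^{-K}-\frac{C\lambda}{\tau}\Bigr)\,
r\bigl(|\nabla v|^2+\tau^2|v|^2\bigr)+|Yv|^2 .
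\]
For $C_1$ large this is \eqref{strong} with $e^{-K}/2$ in place of $e^{-K}$.
The bound on $|J|$ in \eqref{S} is clear from the definitions. Section 3
applies as written, with the test function $\eta^2\bar u$, and proves
Theorem \ref{van} and Corollary \ref{doubling} in the complex case.

\end{document}
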